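\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key-Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{{\bf e}}
\newcommand{\E}{{\bf E}}
\newcommand{\tf}{\tilde f}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NP}{{\rm NP}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cU}{{\mathcal{U}}}

\begin{document}

\title{First slopes of Artin-Schreier curves by the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the curve $y^p-y=\tf(x)$ over a finite field of
characteristic $p$, where $\tf$ has degree $d$ and $p>d\geq2$.
Scholten and Zhu showed that the first slope of $X$ is at least
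$\lceil\frac{p-1}{d}\rceil/(p-1)$, with equality if $p>2d$ and
$x^{p-1}$ occurs in $\tf(x)^{\lceil\frac{p-1}{d}\rceil}$.  We give a
short proof that uses no cohomology, splitting function or Gauss sum.
The low moments of the trace of a lift of $\tf$ are exactly zero, and
the binomial theorem turns this into a congruence for the number of
points of $X$.  We then deduce their theorem that the first slope
tends to $1/d$ as $p\to\infty$ for a generic polynomial over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Throughout, $d\geq2$ is an integer, $p>d$ is a prime and $q=p^\nu$.
Given $\tf(x)\in\F_q[x]$ of degree $d$, the {\em Artin-Schreier curve}
$X/\F_q$ is the smooth projective model of $y^p-y=\tf(x)$.  It
consists of this smooth affine curve and one rational point at
infinity, and its genus is $g=\frac{(p-1)(d-1)}{2}$
(see~\cite[Section 6.4]{Stichtenoth}).

Factor the numerator of the zeta function of $X$ over $\overline\Q_p$
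as $\prod_{i=1}^{2g}(1-\alpha_iT)$, so that
\begin{equation}\label{E:zeta}
s_n:=q^n+1-\#X(\F_{q^n})=\sum_{i=1}^{2g}\alpha_i^n\qquad(n\geq1).
\end{equation}
With $\ord_p(p)=1$, the slopes of the {\em Newton polygon} of $X/\F_q$
are the numbers $\ord_p(\alpha_i)/\nu$.  The least of them is the
{\em first slope} $\NP_1(X/\F_q)$.

We write $[h]_e$ for the coefficient of degree $e$ in a polynomial
$h$, and we put
$$N:=\left\lceil\frac{p-1}{d}\right\rceil.$$
Since $p$ is odd, $1\leq N\leq\frac{p-1}{2}$.  Our purpose is to give
a simple proof of the following two theorems of Scholten and
Zhu~\cite[Theorems 1.1 and 1.2]{SZ}.  They state the first for monic
$\tf$ and $g\geq3$; we need neither restriction.

\begin{theorem}\label{T:box}
Let $X/\F_q$ be as above.
\begin{enumerate}
\item[a)] We have $\NP_1(X/\F_q)\geq\frac{N}{p-1}$.
\item[b)] If $p>2d$ and $[\tf^N]_{p-1}\neq0$, then
$\NP_1(X/\F_q)=\frac{N}{p-1}$.
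\end{enumerate}
\end{theorem}

Let $\A^d$ be the affine space of monic polynomials of degree $d$ over
$\Q$.

\begin{theorem}\label{T:limit}
There is a Zariski dense open subset $\cU$ of $\A^d$ such that, for
each $f\in\cU$, the curves $X/\F_p$ given by $y^p-y=f(x)\bmod p$
satisfy
$$\lim_{p\to\infty}\NP_1(X/\F_p)=\frac1d.$$
\end{theorem}

The proof in~\cite{SZ} computes iterates of the Verschiebung on de
Rham cohomology and applies Katz's sharp slope estimate.  Dwork's
theory later gave the whole generic Newton polygon for large $p$
(see~\cite{Zhu} and~\cite{BF}).  Blache found the generic first slope
for any set of exponents~\cite{Blache1}, and the generic first vertex
together with its Hasse polynomial (see~\cite{Blache2}
and~\cite{Blache3}).

The closest earlier work, and the shortest proof of b) that we know,
is due to Song and Xiong~\cite[Lemma 5.1 and Corollary 5.2]{SX}, who
credit part of their lemma to Wan~\cite[Lemma 4.1]{Wan}.  They
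construct Dwork's splitting function from the Artin-Hasse exponential,
estimate its coefficients, and write an exponential sum as an infinite
sum over cycles of carries.  They isolate the dominant term by cutting
the cycles into excursions, and pass to the curve through its
$L$ functions.  Their result also covers some $\tf$ with
$[\tf^N]_{p-1}=0$.

We too sum over Teichm\"uller representatives, and we meet the same
dominant term.  The simplification comes from expanding only the
powers $\tau^k$ of the trace $\tau$ of a lift of $\tf$.  Over
$\F_{p^r}$ the sum of the values of $\tau^k$ is {\em exactly} zero for
$0<k<rN$, for reasons of degree.  The same then holds for
$\binom{\tau}{k}$, however large a power of $p$ divides $k!$, and the
binomial theorem gives the leading term of $s_n$.  So no splitting
function and no estimate of its coefficients is needed.  A single
carrying operation replaces the analysis of cycles, and yields a) and
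b) together.  We also count points on $X$ directly, so that we need no
$L$ functions of characters.

The ingredients have precedents.  Wilson~\cite{Wilson} proved the
divisibility theorems of McEliece and Ax-Katz by approximating
periodic functions with integer-valued polynomials, and our use of
$\binom{\tau}{k}$ is a form of his idea.  The numbers $B_k$ in
Section~\ref{section3} are, for $k\geq1$, the coefficients of the
$T$-adic exponential sum of Liu and Wan~\cite{LW}.  The carrying in
Section~\ref{section4} adapts the familiar proof that a positive
multiple of $p^r-1$ has digit sum at least $r(p-1)$.

Section~\ref{section2} expresses the first slope in terms of the
$s_n$.  Section~\ref{section3} reduces slope estimates to a statement
about moments, which is verified in Section~\ref{section4}.
Theorem~\ref{T:box} follows in Section~\ref{section5}, and
Theorem~\ref{T:limit} in Section~\ref{section6}.

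\section{Slopes and rational points}\label{section2}

The following fact is classical (compare~\cite{Ax}
and~\cite[Lemma 7.1]{SZ}).  We include a proof.

\begin{lemma}\label{L:slope}
We have
$\displaystyle\NP_1(X/\F_q)=\inf_{n\geq1}\frac{\ord_p(s_n)}{\nu n}$.
\end{lemma}
\begin{proof}
Let $\alpha$ have least valuation among the $\alpha_i$, and suppose it
occurs $m$ times.  By~(\ref{E:zeta}) we have
$\ord_p(s_n)\geq n\,\ord_p(\alpha)$.  Conversely, suppose that
$\ord_p(s_n)\geq nc$ for all $n\geq1$.  Choose a polynomial
$\sum_ju_jT^j$ over $\overline\Q_p$ with value $1$ at $\alpha$ and
value $0$ at every $\alpha_i\neq\alpha$.  Then
$m\alpha^n=\sum_ju_js_{n+j}$, so $n\,\ord_p(\alpha)\geq nc-C$ with $C$
independent of $n$.  Hence $\ord_p(\alpha)\geq c$.
\end{proof}

\section{Slope estimates from moments}\label{section3}

In this section and the next we assume $\tf(0)=0$.  Let $W_r$ be the
ring of integers of the unramified extension of $\Q_p$ of degree $r$,
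and $\sigma$ its Frobenius automorphism.  Fix a lift $f\in W_\nu[x]$
of $\tf$ with $\deg f=d$ and $f(0)=0$.

Let $r$ be a positive multiple of $\nu$.  The Teichm\"uller set
$\cT_r=\{x\in W_r\mid x^{p^r}=x\}$ reduces bijectively onto
$\F_{p^r}$, and $\sigma(x)=x^p$ on it.  For $x\in\cT_r$ the trace of
$f(x)$ is therefore
\begin{equation}\label{E:trace}
\tau(x):=\sum_{i=0}^{r-1}f^{\sigma^i}(x^{p^i}).
\end{equation}
It lies in $\Z_p$ and reduces to the trace of $\tf(x\bmod p)$ from
$\F_{p^r}$ to $\F_p$.  For $k\geq1$ define the {\em moment}
$$M_k(r):=\sum_{x\in\cT_r}\tau(x)^k.$$

\begin{keylemma}\label{keylemma}
Suppose that $M_k(r)=0$ whenever $\nu\mid r$ and $0<k<rN$.
\begin{enumerate}
\item[i)] We have $\NP_1(X/\F_q)\geq\frac{N}{p-1}$.
\item[ii)] Equality holds if $M_{rN}(r)/(rN)!$ is a $p$-adic unit for
$r=\nu(p-1)$.
\end{enumerate}
\end{keylemma}
\begin{proof}
Let $n\geq1$, $r=\nu n$ and $K=rN$.  Binomial coefficients of $p$-adic
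integers are $p$-adic integers, so
$$B_k:=\sum_{x\in\cT_r}\binom{\tau(x)}{k}\in\Z_p\qquad(k\geq0).$$
For $k\geq1$ the polynomial $\binom{T}{k}\in\Q[T]$ has leading term
$T^k/k!$ and no constant term.  The hypothesis thus gives
$$B_0=p^r,\qquad B_k=0\quad(0<k<K),\qquad B_K=\frac{M_K(r)}{K!}.$$

Let $\zeta$ be a primitive $p$-th root of unity and $\pi=\zeta-1$, so
that $\ord_p(\pi)=\frac1{p-1}$.  Let $1\leq a\leq p-1$.  The binomial
formula $\zeta^{at}=\sum_{k\geq0}\binom tk(\zeta^a-1)^k$ holds for
integers $t\geq0$, and hence for $t\in\Z_p$ by continuity.  In
$\Z_p[\zeta]$ we have $\zeta^a-1\equiv a\pi\bmod\pi^2$, and
$\pi^{K+1}$ divides $p^r$ because $K<r(p-1)$.  Therefore
\begin{equation}\label{E:sum}
\sum_{x\in\cT_r}\zeta^{a\tau(x)}=\sum_{k\geq0}B_k(\zeta^a-1)^k
\equiv a^KB_K\pi^K\bmod\pi^{K+1}.
\end{equation}

For $b\in\F_{p^r}$ the equation $y^p-y=b$ has $p$ solutions in
$\F_{p^r}$ if $b$ has trace zero, and none otherwise.  So
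$\#X(\F_{p^r})=1+\sum_{a=0}^{p-1}\sum_{x\in\cT_r}\zeta^{a\tau(x)}$,
where $a=0$ contributes $p^r=q^n$.  By~(\ref{E:sum}),
$$s_n\equiv-\Bigl(\sum_{a=1}^{p-1}a^K\Bigr)B_K\pi^K\bmod\pi^{K+1}.$$
Hence $\ord_p(s_n)\geq\frac{K}{p-1}=\nu n\frac{N}{p-1}$ for every $n$.
If $n=p-1$, then $p-1$ divides $K$ and the sum in parentheses is
$-1\bmod p$, so this bound is attained when $B_K$ is a unit.  Both
assertions now follow from Lemma~\ref{L:slope}.
\end{proof}

\section{Vanishing of $M_k(r)$}\label{section4}

Let $\E_r$ be the set of tuples $\e=(e_0,\ldots,e_{r-1})$ of
nonnegative integers, not all zero, such that $p^r-1$ divides
$\sum_ie_ip^i$.  Define the {\em weight} of $\e$ by
$$w(\e):=\sum_{i=0}^{r-1}\left\lceil\frac{e_i}{d}\right\rceil.$$

\begin{lemma}\label{L:carry}
Every $\e\in\E_r$ has $w(\e)\geq rN$.  If $p>2d$, then equality holds
only for $\e=(p-1,\ldots,p-1)$.
\end{lemma}
\begin{proof}
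If some $e_i\geq p$, perform a {\em carry}: subtract $p$ from $e_i$
and then add $1$ to $e_{i+1}$, with indices modulo $r$.  The new tuple
is nonzero and $\sum_ie_ip^i$ is unchanged modulo $p^r-1$, so we stay
in $\E_r$.  The subtraction lowers the weight by at least
$\lfloor p/d\rfloor$, and the addition raises it by at most $1$.  Thus
a carry never raises the weight, and it strictly lowers the weight if
$p>2d$.

Each carry lowers $\sum_ie_i$, so after finitely many carries all
entries are at most $p-1$.  Then $\sum_ie_ip^i$ is a positive multiple
of $p^r-1$ not exceeding $p^r-1$.  The final tuple is therefore
$(p-1,\ldots,p-1)$, whose weight is $rN$.
\end{proof}

\begin{lemma}\label{L:moment}
Let $\nu\mid r$.  Then $M_k(r)=0$ for $0<k<rN$.  If $p>2d$, then
$$\frac{M_{rN}(r)}{(rN)!}
=\frac{p^r-1}{(N!)^r}\prod_{i=0}^{r-1}\sigma^i\bigl([f^N]_{p-1}\bigr).$$
\end{lemma}
\begin{proof}
Let $k\geq1$ and expand the $k$-th power of~(\ref{E:trace}) by the
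multinomial theorem.  Only powers $x^e$ with $e>0$ occur, since
$f(0)=0$.  For these, $\sum_{x\in\cT_r}x^e$ is $p^r-1$ if $p^r-1$
divides $e$, and is $0$ otherwise.  We obtain the finite sum
$$\frac{M_k(r)}{k!}=(p^r-1)\sum_{k_0+\cdots+k_{r-1}=k}\ \sum_{\e\in\E_r}\
\prod_{i=0}^{r-1}\frac{\sigma^i\bigl([f^{k_i}]_{e_i}\bigr)}{k_i!}.$$
In a nonzero term we have $e_i\leq\deg f^{k_i}=dk_i$, that is,
$k_i\geq\lceil e_i/d\rceil$ for all $i$.  So $k\geq w(\e)\geq rN$ by
Lemma~\ref{L:carry}, which is the first assertion.  If $p>2d$ and
$k=rN$, the same lemma forces $e_i=p-1$ for all $i$.  Then every
$k_i\geq N$, so every $k_i=N$, and only the stated term remains.
\end{proof}

\section{Proof of Theorem~\ref{T:box}}\label{section5}

\begin{proof}[Proof of Theorem~\ref{T:box}]
Extending $\F_q$ to $\F_{q^m}$ replaces $\alpha_i$ by $\alpha_i^m$ and
$\nu$ by $m\nu$, and so preserves the slopes.  We may therefore assume
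$\tf(0)=c^p-c$ with $c\in\F_q$, and the substitution $y\mapsto y+c$
removes the constant term of $\tf$.  This changes $\tf^N$ by a
polynomial of degree at most $d(N-1)<p-1$, and leaves $[\tf^N]_{p-1}$
as it was.  So we may assume $\tf(0)=0$.

a) Combine Lemma~\ref{L:moment} with Key-Lemma~\ref{keylemma}~i).

b) By hypothesis $[f^N]_{p-1}$ is a unit, and so is $N!$ because
$N<p$.  Hence $M_{rN}(r)/(rN)!$ is a unit by Lemma~\ref{L:moment}, and
Key-Lemma~\ref{keylemma}~ii) applies.
\end{proof}

The three remarks below are not used elsewhere in the paper.

\begin{remark}\label{R:range}
The condition $p>2d$ can be weakened to $p\neq d+2$ in
Lemma~\ref{L:carry}, and hence in Lemma~\ref{L:moment} and
Theorem~\ref{T:box}~b); compare~\cite{Blache3} and~\cite{SX}.  It is
enough to see that the last carry lowers the weight when $d<p<2d$.
That carry replaces the entry $2p-2$ by $p-1$ if $r=1$, and a pair of
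entries $(2p-1,p-2)$ by $(p-1,p-1)$ if $r>1$.  Now
$\lceil\frac{2p-1}{d}\rceil\geq\lceil\frac{2p-2}{d}\rceil\geq N+1$.
Also $\lceil\frac{p-2}{d}\rceil=N$ unless $d\mid p-2$, which in this
range means $p=d+2$.
\end{remark}

\begin{remark}
For $p\neq d+2$ the condition $[\tf^N]_{p-1}\neq0$ is also necessary
for equality (compare~\cite{Blache3}).  Put $\lambda=\frac N{p-1}$.
If the coefficient vanishes, then $p\mid B_K$, so the sum
in~(\ref{E:sum}) has valuation greater than $\nu n\lambda$ for all $n$
and $a$.  By a theorem of Weil~\cite[Theorem 5.36]{LN}, for each $a$
this sum equals $-(\beta_1^n+\cdots+\beta_{d-1}^n)$ with algebraic
numbers $\beta_j$ independent of $n$.  As $d-1<p$, Newton's identities
show that the $k$-th elementary symmetric function of the $\beta_j$
has valuation greater than $\nu k\lambda$ for $1\leq k\leq d-1$.  So
$\ord_p(\beta_j)>\nu\lambda$ for all $j$.  Summing over $a$ and
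applying Lemma~\ref{L:slope} gives $\NP_1(X/\F_q)>\lambda$.
\end{remark}

\begin{remark}
Scholten and Zhu note that Theorem~\ref{T:box} holds over every
perfect field of characteristic $p$.  This follows from the finite
case.  Spread $X$ out to a smooth projective family of Artin-Schreier
curves over a finitely generated $\F_p$-subalgebra $A$ of the field.
Invert in $A$ the leading coefficient of $\tf$, and also
$[\tf^N]_{p-1}$ if it is nonzero.  By the Grothendieck-Katz
specialization theorem~\cite[Section 2.3]{Katz}, the Newton polygon of
the fibres is constant on a nonempty open subset of ${\rm Spec}\,A$.
That subset contains the generic point and a closed point, and the
latter has finite residue field.
\end{remark}

\section{The first slope case of Wan's conjecture}\label{section6}

Wan conjectured that for generic $f\in\A^d$ the Newton polygon of the
exponential sums of $f\bmod p$ tends to the polygon with slopes
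$\frac1d,\ldots,\frac{d-1}d$; this was proved in~\cite{Zhu}.
Theorem~\ref{T:limit} is the first slope case.  We derive it from
Theorem~\ref{T:box} by a condensed form of the argument
in~\cite[Section 8]{SZ}, which is credited there to Poonen.

\begin{proof}[Proof of Theorem~\ref{T:limit}]
For $f=x^d+a_{d-1}x^{d-1}+\cdots+a_0\in\A^d$ put
$h(T)=a_{d-1}T+\cdots+a_0T^d$, so that $T^df(1/T)=1+h(T)$.  Let $J$ be
the set of integers $j$ with $0\leq j<d$ and $\gcd(j-1,d)=1$.  For
$j\in J$ define
$$G_j(f):=\sum_{\ell=0}^{j}\binom{(j-1)/d}{\ell}[h^\ell]_j,$$
a polynomial in $a_0,\ldots,a_{d-1}$ with rational coefficients.  Let
$\cU$ be the open set on which no $G_j$ vanishes.  For $f=x^d+x^{d-1}$
we have $h=T$ and $G_j(f)=\binom{(j-1)/d}{j}$, which is nonzero since
$(j-1)/d$ is not an integer.  So $\cU$ is nonempty, and hence dense.

Fix $f\in\cU$.  Let $p>2d$ be so large that $f$ has $p$-integral
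coefficients and every $G_j(f)$ is a $p$-adic unit.  Put $j=dN-(p-1)$.
Then $0\leq j<d$ and $j-1\equiv-p\bmod d$, so $j\in J$.  Moreover
$N\equiv(j-1)/d\bmod p$, and $\ell!$ is prime to $p$ for $\ell\leq j$.
Therefore
$$[f^N]_{p-1}=[(1+h)^N]_j=\sum_{\ell=0}^j\binom N\ell[h^\ell]_j
\equiv G_j(f)\not\equiv0\bmod p.$$
Theorem~\ref{T:box}~b) gives
$\NP_1(X/\F_p)=\lceil\frac{p-1}{d}\rceil/(p-1)$, which tends to $1/d$.
\end{proof}

\end{document}
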